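# Adaptive variational Bayes for nonlinear inverse problems without logarithmic losses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zu, Jia and Meng proved that Gaussian mean-field posteriors in nonlinear inverse problems contract at the posterior rate up to logarithms, provided the smoothness of the truth is known and all constants of the forward map grow polynomially. For their procedure we remove the logarithm, obtain squared loss, and allow arbitrary growth of the Lipschitz and stability constants. We then show that every injective, locally bounded, locally Lipschitz forward map admits a prior whose exact and variational posteriors attain the same rate without knowledge of the smoothness or the norm of the truth. We give applications to the Schrödinger and Darcy problems.

## 1. Previous results

We observe data $\mathcal D=(X_i,Y_i)_{i\le N}$ with
$$Y_i=G(\theta_0)(X_i)+W_i .$$
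The $X_i\sim\lambda$ and the standard normal vectors $W_i$ are all independent. Write $P_0,E_0$ for probability and expectation, $\|\cdot\|_\lambda$ for the $L^2(\lambda)$ norm, and $R_\theta=G(\theta)-G(\theta_0)$. For a truth of smoothness $\alpha$ in dimension $d$ and a $\kappa$-smoothing map $G$, put
$$s=\frac{\alpha+\kappa}{d},\qquad n=N^{1/(2s+1)},\qquad \varepsilon=\sqrt{n/N}=n^{-s}=N^{-\frac{\alpha+\kappa}{2\alpha+2\kappa+d}} .$$

**Variational posteriors.** Zu, Jia and Meng [ZJM, §3.3] assume that on the $H^\alpha$ ball of radius $M$ the map $G$ is bounded by $CM^p$, is $CM^l$-Lipschitz from $(H^\kappa)^*$, and has a stability estimate $F(\|f_\theta-f_{\theta_0}\|)\le CM^q\|R_\theta\|_\lambda$ for the PDE coefficient $f_\theta$. They take $\alpha$ known, with $\alpha+\kappa\ge d(l+1)/2$. For the Gaussian mean-field posterior $\hat Q$ under a rescaled wavelet prior they prove
$$E_0\hat Q\,\|R_\theta\|_\lambda^{\frac2{p+1}}\lesssim \varepsilon^{\frac2{p+1}}\log N,\qquad E_0\hat Q\,F^{\frac2{p+q+1}}\lesssim\varepsilon^{\frac2{p+q+1}}\log N. \tag{1}$$
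Their log-free result [ZJM, §3.2] requires the family to contain the prior restricted to a neighbourhood of the unknown truth.

Zu, Jia and Wang [ZJW] extend (1) to Besov priors. They keep the logarithm, the polynomial growth and the known $\alpha$. They list adaptation in general nonlinear inverse problems as open, for both exact and variational posteriors.

**Exact posteriors.** For known $\alpha$, rescaled Gaussian priors attain $\varepsilon$ without growth conditions [N, Theorem 2.2.2]. The closest adaptive results I know are the following.

- Giordano and Nickl [GN] treat Darcy's problem and lose a logarithm in prediction.
- Koers, Szabó and van der Vaart [KSV] treat equations reducible to a linear problem, and lose a slowly varying factor for the Schrödinger equation.
- Abraham and Deo [AD] need a uniformly bounded $G$, polynomial stability constants and a known bound on the truth. Their rates do not benefit from $\kappa>0$.

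General adaptive variational theory [ZG, OL] and log-free adaptation in direct models [GZ] do not supply the bound on the norm of $\theta$ that local Lipschitz and stability estimates require.

## 2. Results

### Setting

We identify $\theta$ with its coefficient sequence in a basis. Let $h^t$ be the space with norm $\|\theta\|_t^2=\sum_{k\ge1}k^{2t/d}\theta_k^2$, and let $E_m$ be the span of the first $m$ coordinates. Fix $r,\kappa\ge0$ with $r+\kappa>0$. Throughout we assume:

**(A)** $G(\theta)(x)$ is jointly measurable in $\theta\in h^r$ and $x$. There are nondecreasing functions $U,L\ge1$ such that, whenever $\|\theta\|_r,\|\theta'\|_r\le M$,
$$\sup_x|G(\theta)(x)|\le U(M),\qquad \|G(\theta)-G(\theta')\|_\lambda\le L(M)\|\theta-\theta'\|_{-\kappa}.$$

For Gaussian variational families only, we also use:

**(G)** $\log U(M)=o(M^2)$.

The exponent 2 cannot be raised. If $G$ has a component $\exp(|\theta_1|^{2+\delta})$, every Gaussian has infinite Kullback–Leibler divergence from the posterior.

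Our priors have the form
$$\Pi\propto\nu=\sum_{m\in\mathcal M}e^{-\mathrm{pen}_m(\theta)}\gamma_m(d\theta),\qquad \gamma_m=\bigotimes_{k\le m}N(0,\tau_{m,k}^2). \tag{2}$$
Here $\mathcal M$ is finite, $\mathrm{pen}_m\ge0$, and $\nu$ has mass at most 1. The $\gamma_m$ are mutually singular, so we treat the $E_m$ as disjoint. Put $|\theta|_m^2=\sum_{k\le m}\theta_k^2/\tau_{m,k}^2$.

A *variational posterior* over a family $\mathcal Q$ is a measurable choice of $\hat Q\in\mathcal Q$ that minimises $\mathrm{KL}(Q\|\Pi(\cdot|\mathcal D))$ to within 1. Call $\mathcal Q$ *rich* if one of the following holds:

- (G) holds and $\mathcal Q$ contains all products of normal laws on each $E_m$, $m\in\mathcal M$;
- $\mathcal Q$ contains all products of uniform laws on each such $E_m$.

Thus the Gaussian mean-field family is rich under (G), and the unrestricted mean-field family is always rich.

**Definition.** The prior has *property* $\mathbf C(\alpha,t)$ if for all $B,b\ge1$ there are $K,N_0$ as follows. Let $N\ge N_0$, $\|\theta_0\|_\alpha\le B$, and
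$$\mathcal S=\{\theta:\|R_\theta\|_\lambda\le K\varepsilon,\ \|\theta\|_t\le K\}.$$
Then with $P_0$-probability at least $1-e^{-n}$, for every variational posterior $\hat Q$ over a rich family:

- **(a)** $\Pi(\mathcal S^c|\mathcal D)\le e^{-bn}$.
- **(b)** $\hat Q(\mathcal S^c)\le1/(4b)$.
- **(c)** If $\hat Q$ is Gaussian and (G) holds, then $\int\|R_\theta\|_\lambda^2\,d\hat Q\le K\varepsilon^2$.
- **(d)** If $\hat Q$ is Gaussian with mean $\hat\mu$, and a norm satisfies $\|\theta-\theta_0\|\le\delta$ on $\mathcal S$, then $\|\hat\mu-\theta_0\|\le\delta$ and $\int e^{c_1\|\theta-\theta_0\|^2/\delta^2}d\hat Q\le2$. Here $c_1>0$ is universal.

Since $\mathcal S$ is bounded in $h^t$, every conditional stability estimate on $h^t$ balls gives a rate for $\theta$, whatever its modulus and however its constant grows.

### Known smoothness

**Theorem 1.** Let $\alpha\ge r$ and $\Pi=\gamma_m$, where for a fixed $c\ge1$
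$$c^{-1}\le m/n\le c,\qquad c^{-1}\le n\,k^{2\alpha/d}\tau_{m,k}^2\le c\quad(k\le m). \tag{3}$$
Then $\mathbf C(\alpha,\alpha)$ holds. If moreover $U$ grows polynomially and $\hat Q$ is a Gaussian variational posterior over a rich family, then for every $j\geq1$ and large $N$, uniformly over $\|\theta_0\|_\alpha\le B$,
$$E_0\hat Q\|R_\theta\|_\lambda^2\le C\varepsilon^2,\qquad E_0\hat Q\|\theta\|_\alpha^j\le C_j. \tag{4}$$

**Corollary 2.** Take the prior, the family and the assumptions of [ZJM, §3.3], but replace $\alpha+\kappa\ge d(l+1)/2$ by $\alpha+\kappa>0$. Then (1) improves to
$$E_0\hat Q\|R_\theta\|_\lambda^2\lesssim\varepsilon^2,\qquad E_0\hat Q\,F^a\lesssim\varepsilon^a\quad(0<a<2).$$
The value $a=2$ is allowed if $q=0$.

### Unknown smoothness

Let $\mathcal M$ consist of the powers of two in $[2,N^{d/(2r+2\kappa+d)}]$. For $m\in\mathcal M$ define $\alpha_m\ge r$ by
$$m^{(2\alpha_m+2\kappa+d)/d}=N.$$
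Given an increasing bijection $g:[0,\infty)\to[1,\infty)$, take in (2)
$$\tau_{m,k}^2=m^{-1}k^{-2\alpha_m/d},\qquad \mathrm{pen}_m(\theta)=m\min\{g(\|\theta\|_{\alpha_m}),N\}. \tag{5}$$
This is a tilted mixture of the priors of Theorem 1. It involves neither $\alpha$ nor $B$.

Let $p_\theta$ be the density of one observation and $d_H(\theta,\theta')=\|\sqrt{p_\theta}-\sqrt{p_{\theta'}}\|_2$. Set
$$\omega(M,x)=\sup\{\|\theta-\theta'\|_{-\kappa}:\ \|\theta\|_r,\|\theta'\|_r\le M,\ d_H(\theta,\theta')\le x\},$$
$$c_0=\frac{r+\kappa}{2r+2\kappa+d},\qquad M_N=g^{-1}(N),\qquad\delta_N=\omega(M_N,N^{-c_0}).$$
Call $g$ *admissible* if

- **(g1)** $\log L\le Cg$, and $g(M)/M^j\to\infty$ for every $j$;
- **(g2)** $M_N^j\delta_N\to0$ for every $j$.

**Theorem 3 (main result).** Suppose $G:h^r\to L^2(\lambda)$ is injective.

1. An admissible $g$ exists. For any admissible $g$, the prior (5) has $\mathbf C(\alpha,t)$ for all $\alpha>r$ and all $t\in[r,\alpha)$.
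2. Suppose that for some $\eta>0$ and some nondecreasing $T\ge1$,
$$\|\theta-\theta'\|_{-\kappa}\le T(M)\|G(\theta)-G(\theta')\|_\lambda^\eta\quad\text{whenever }\|\theta\|_r,\|\theta'\|_r\le M. \tag{6}$$
Then every $g$ satisfying (g1) and $\log(TU)=o(\log g)$ is admissible, and the prior has $\mathbf C(\alpha,\alpha)$ for all $\alpha>r$.

If $g(M)=e^{M^2}$, the cap at $N$ in (5) may be omitted.

So under (6), not knowing $\alpha$ costs only constants, both in prediction and in every rate derived from stability on $h^\alpha$ balls.

For the uncapped $g(M)=e^{M^2}$, Gaussian mean-field inference maximises over $(m,\mu,\sigma)$ the usual evidence lower bound for $\gamma_m$ minus the explicit term
$$m\prod_{k\le m}(1-2w_k\sigma_k^2)^{-1/2}\exp\frac{w_k\mu_k^2}{1-2w_k\sigma_k^2},\qquad w_k=k^{2\alpha_m/d},\quad 2w_k\sigma_k^2<1.$$

Section 7 applies Theorem 3 to two PDEs. Section 8 removes the truth-dependent family from [ZJM, §3.2].

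**Sources of the methods.** Prior rescaling comes from [MNP], and $N$-dependent model weights appear in [GLV]. We use Walker's square-root argument [W], the transfer from posterior to variational posterior of [RS], and PAC-Bayesian change of measure as in [AR]. The new ingredients are the tilt (5), the norm bound in Section 6, and the second-moment argument in Section 4.

## 3. Preliminaries

Constants never depend on $N$, on $m$, or on $\theta_0$ within the ball $\|\theta_0\|_\alpha\le B$. We always take $N$ large, uniformly over that ball.

A direct computation gives $d_H^2(\theta,\theta')=2\int(1-e^{-|G(\theta)-G(\theta')|^2/8})\,d\lambda$. Since $x/(1+x)\le1-e^{-x}\le x$, on the $h^r$ ball of radius $M$ we have
$$2d_H(\theta,\theta')\le\|G(\theta)-G(\theta')\|_\lambda\le3U(M)\,d_H(\theta,\theta'). \tag{7}$$

Put $u(\theta)=U(\|\theta\|_r)+U(B)$, so that $|R_\theta|\le u(\theta)$. Define
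$$V(\theta)=\sum_i|R_\theta(X_i)|^2,\qquad\Lambda(\theta)=\tfrac12V(\theta)-\sum_i\langle W_i,R_\theta(X_i)\rangle,\qquad Z=\int e^{-\Lambda}d\nu .$$
The posterior is $e^{-\Lambda}\nu/Z$, and $E_0e^{-\Lambda(\theta)}=1$. Let $\mathcal F(Q)=\mathrm{KL}(Q\|\Pi(\cdot|\mathcal D))-\log Z$. For $Q$ on $E_m$,
$$\mathcal F(Q)=\int(\Lambda+\mathrm{pen}_m)\,dQ+\mathrm{KL}(Q\|\gamma_m).$$
For every $Q$ and every measurable $\varphi\ge0$, Jensen's inequality gives the Donsker–Varadhan bound
$$\int\varphi\,dQ\le\mathcal F(Q)+\log\int e^{\varphi-\Lambda}d\nu. \tag{8}$$
We will also use, for every integer $j\ge1$,
$$\sum_{k\le j}\log(n/k)=\log(n^j/j!)\le n. \tag{9}$$

**Lemma 4 (comparison measures).** Assume (3). Let $Q^*$ be the law on $E_m$ of
$$\theta_k=\theta_{0,k}+\sigma_kz_k,\qquad\sigma_k=k^{\kappa/d}/\sqrt N,$$
where the $z_k$ are i.i.d., either uniform on $[-\sqrt3,\sqrt3]$ or, if (G) holds, standard normal. Then for each fixed $a>0$,
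$$Q^*(\|\theta\|_\alpha>C)\le e^{-n},\qquad\int e^{a\|\theta\|_\alpha^2}dQ^*\le C_a, \tag{10}$$
$$\mathrm{KL}(Q^*\|\gamma_m)\le Cn,\qquad E_0\exp\int\Lambda\,dQ^*\le e^{Cn}.$$

*Proof.* We have $\|\theta\|_\alpha^2\le2B^2+C|z|^2/n$ and $m\le cn$. This gives (10), by boundedness in the uniform case and by the $\chi^2_m$ moment generating function in the normal case. In both cases $\int u^4dQ^*\le C$.

The entropy of either law of $z_k$ exceeds $\log\sqrt{2\pi}$. Hence
$$\mathrm{KL}(Q^*\|\gamma_m)\le\sum_{k\le m}\log(\tau_{m,k}/\sigma_k)+\tfrac12\int|\theta|_m^2dQ^* .$$
Here $\tau_{m,k}/\sigma_k\le\sqrt c\,(n/k)^s$ and $|\theta|_m^2\le cn\|\theta\|_\alpha^2$. So (9) and (10) bound the right side by $Cn$. This is where the logarithm in (1) disappears.

Next, $\int\|\theta-\theta_0\|_{-\kappa}^2dQ^*\le m/N+B^2m^{-2s}\le C\varepsilon^2$. Let $v(x)=\int|R_\theta(x)|^2dQ^*$, so $\sup v\le C$. Use (A) on $\{\|\theta\|_\alpha\le C\}$ and Cauchy–Schwarz on its complement to get
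$$\int v\,d\lambda\le C\varepsilon^2+Ce^{-n/2}\le C\varepsilon^2 .$$
Finally $|\int R_\theta(x)\,dQ^*|^2\le v(x)$. Integrating out the noise and then the design gives
$$E_0\exp\int\Lambda\,dQ^*\le\Big(\int e^{v}d\lambda\Big)^N\le e^{Cn}.\qquad\square$$

**Lemma 5 (covering).** For $a\ge1$, the set $\{\theta\in E_m:\|\theta\|_\alpha\le a,\ \|\theta\|_r\le M\}$ has a Borel partition into at most $(5aL(M))^me^{sn}$ sets of $d_H$-diameter at most $\varepsilon$.

*Proof.* In the coordinates $x_k=k^{-\kappa/d}\theta_k/(a\varepsilon)$, the set lies in the ellipsoid $\mathcal E$ with semi-axes $\max\{1,(n/k)^s\}$. By (9), the product of these is at most $e^{sn}$.

Take a maximal $1/(2aL(M))$-separated subset of $\mathcal E$. The open balls of radius $1/(4aL(M))$ about its points are disjoint and lie in $\frac54\mathcal E$. Comparing volumes gives the stated count. The nearest-point cells have $\|\cdot\|_{-\kappa}$-diameter at most $\varepsilon/L(M)$. Apply (A) and (7). $\square$

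**Lemma 6.** Let $Q$ be a finite-dimensional Gaussian measure with mean $\mu$, and suppose $Q(\|\theta-y\|\le\delta)\ge3/4$ for some norm and some point $y$. Then $\|\mu-y\|\le\delta$ and $\int e^{c_1\|\theta-y\|^2/\delta^2}dQ\le2$, with $c_1>0$ universal.

*Proof.* The ball about $y$ meets its reflection through $\mu$, since both have mass at least $3/4$. By convexity it contains $\mu$. Thus $Q(\|\theta-\mu\|\le2\delta)\ge3/4$. Fernique's theorem now gives $Q(\|\theta-\mu\|>x\delta)\le Ce^{-cx^2}$ with universal constants, and the claim follows. $\square$

## 4. A contraction criterion

**Proposition 7.** Let $r\le t\le\alpha$. Suppose that some $m_*\in\mathcal M$ satisfies (3), and that $\int\mathrm{pen}_{m_*}dQ^*\le Cn$ for the measures of Lemma 4. Suppose that for each $A\ge1$ there are Borel sets $S_A$ such that, for large $N$:

- **(S1)** $\nu(S_A^c)\le e^{-An}$.
- **(S2)** $m+|\theta|_m^2\le C_An$ for $\theta\in S_A\cap E_m$.
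- **(S3)** $S_A$ has a Borel partition into at most $e^{C_An}$ sets of $d_H$-diameter at most $\varepsilon$.
- **(S4)** For each fixed $J$, $\|\theta\|_t\le C_{A,J}$ on $\mathcal T:=S_A\cap\{d_H(\theta,\theta_0)\le J\varepsilon\}$.

Then $\mathbf C(\alpha,t)$ holds.

*Proof.* **Step 1: the likelihood away from the truth.** Let $J>1$. Intersect a cell from (S3) with $\{d_H(\theta,\theta_0)>J\varepsilon\}$, call the result $D$, and assume $\nu(D)>0$. Set
$$Z_i=\int_D\prod_{j\le i}\frac{p_\theta}{p_{\theta_0}}(X_j,Y_j)\,d\nu.$$
Then $Z_i/Z_{i-1}=(\bar p/p_{\theta_0})(X_i,Y_i)$, where $\bar p$ is a mixture over $D$ determined by the first $i-1$ observations.

Squared Hellinger distance is convex, so $\bar p$ is within $\varepsilon$ of any member of $D$. It is therefore at distance at least $(J-1)\varepsilon$ from $p_{\theta_0}$. Hence the conditional mean of $(Z_i/Z_{i-1})^{1/2}$ is at most $1-(J-1)^2\varepsilon^2/2$. Iterating and summing over cells gives
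$$E_0\Big(\int_{S_A\setminus\mathcal T}e^{-\Lambda}d\nu\Big)^{1/2}\le e^{C_An-(J-1)^2n/2}. \tag{11}$$

**Step 2: (a), (b) and (d).** By Lemma 4 and Markov's inequality there is $C_0>0$, independent of $A$, such that each available $Q^*$ has $\mathcal F(Q^*)\le C_0n$ except with probability $e^{-2n}$. Take $A=4b(C_0+5)$ and then $J$ large. By Markov's inequality, (S1) and (11), except with probability $3e^{-2n}$,
$$Z\le e^{2n},\qquad\int_{\mathcal T^c}e^{-\Lambda}d\nu\le2e^{-(A-2)n}.$$
Work on these events. By (S4) and (7), $\mathcal T\subset\mathcal S$ for large $K$.

Inequality (8) with $\varphi=0$ and $Q=Q^*$ gives $Z\ge e^{-C_0n}$, which proves (a).

Richness gives $\mathcal F(\hat Q)\le C_0n+1$. Inequality (8) with $\varphi=An1_{\mathcal T^c}$ then yields
$$An\,\hat Q(\mathcal T^c)\le C_0n+1+\log(3e^{2n})\le(C_0+5)n.$$
This proves (b), and in particular $\hat Q(\mathcal T)\ge3/4$. Lemma 6 gives (d).

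**Step 3: four exponential inequalities.** It remains to prove (c), so assume (G). On $\mathcal T$, $R_\theta$ is uniformly bounded and $\|R_\theta\|_\lambda\le C\varepsilon$. There we have
$$E_0e^{-2\Lambda(\theta)}=\Big(\int e^{|R_\theta|^2}d\lambda\Big)^N\le e^{C_2n}.$$
Define
$$\phi_1=-\Lambda,\qquad\phi_2=\begin{cases}-2\Lambda-C_2n&\text{on }\mathcal T,\\-\infty&\text{elsewhere,}\end{cases}$$
$$\phi_3=-\tfrac12\Lambda+\tfrac18V,\qquad\phi_4=u^{-2}\big(\tfrac N2\|R_\theta\|_\lambda^2-V\big).$$
Each satisfies $E_0e^{\phi_j(\theta)}\le1$. For $\phi_3$, integrate out the noise. For $\phi_4$, apply $e^{-y}\le1-y/2$ to $y=|R_\theta(X_i)|^2/u^2\in[0,1]$.

So except with probability $4C_Ane^{-2n}$, we have $\int e^{\phi_j}d\gamma_m\le e^{2n}$ for all $j$ and all $m\in\mathcal M$ with $m\le C_An$. The exceptional probabilities now sum to less than $e^{-n}$.

Let $\hat Q$ be Gaussian. It has finite divergence from the posterior, so it is nondegenerate on one $E_m$, and $m\le C_An$ by (S2). Put $\ell=\log(d\hat Q/d\gamma_m)$ and $\xi_j=(\phi_j-\ell-2n)_+$. Since $\int e^{\phi_j-\ell-2n}d\hat Q\le1$ and $\mathrm{pen}_m\geq0$,
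$$\phi_j\le\ell+2n+\xi_j,\qquad\hat Q(\xi_j>x)\le e^{-x},\qquad\int(\Lambda+\ell)\,d\hat Q\le Cn. \tag{12}$$

**Step 4: $\hat Q$ cannot be too concentrated.** By (12), the function $\Lambda+\ell+2n+\xi_1$ is nonnegative and has mean at most $Cn$. Hence $\Lambda+\ell\le Cn$ off a set of $\hat Q$-mass $1/8$. Also $-2\Lambda-\ell\le Cn$ on $\mathcal T\cap\{\xi_2\le3\}$, and $e^{-3}<1/8$. Therefore
$$\ell=2(\Lambda+\ell)+(-2\Lambda-\ell)\le Cn$$
on a set of $\hat Q$-mass at least $1/2$.

Because $\hat Q$ is Gaussian, $\ell=\ell_0-\frac12|z|^2+\frac12|\theta|_m^2$, where $\ell_0$ does not depend on $\theta$ and $z$ is standard normal in $\mathbb R^m$ under $\hat Q$. The set $\{|z|^2\le4m\}$ has mass at least $3/4$, so it meets the previous set. This forces $\ell_0\le Cn$, and so $\ell_+\le Cn+\frac12|\theta|_m^2$ everywhere.

Apply Lemma 6 with $y=0$, first to $|\cdot|_m$ using (S2), then to $\|\cdot\|_r$ using (S4) and (G). We obtain
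$$\|\ell_+\|_{L^2(\hat Q)}\le Cn,\qquad\int u^4d\hat Q\le C.$$

**Step 5: conclusion.** The cases $j=3,4$ of (12) give
$$V\le4(\Lambda+\ell)+4\ell_++16n+8\xi_3,\qquad\tfrac N2\|R_\theta\|_\lambda^2\le V+u^2(\ell_++2n+\xi_4).$$
Integrate and apply Cauchy–Schwarz to the last product. The result is $N\int\|R_\theta\|_\lambda^2d\hat Q\le Cn$, which is (c). $\square$

## 5. Known smoothness

**Proof of Theorem 1.** Take $S_A=\{|\theta|_m^2\le4An+2m\}$. Since $\int e^{|\theta|_m^2/4}d\gamma_m=2^{m/2}$, (S1) holds. Conditions (S2) and (S4) with $t=\alpha$ follow from (3), and (S3) follows from Lemma 5. Proposition 7 gives $\mathbf C(\alpha,\alpha)$.

For (4), let $Z'=\int e^{|\theta|_m^2/4-\Lambda}d\gamma_m$, so that $E_0Z'=2^{m/2}$. By (8),
$$\tfrac14\int|\theta|_m^2d\hat Q\le\mathcal F(Q^*)+1+\log Z'.$$
Lemma 4 and Markov's inequality give
$$P_0\Big(\int\|\theta\|_\alpha^2d\hat Q>C(1+x)\Big)\le2e^{-nx}\qquad(x\ge0).$$
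Chebyshev's inequality and Lemma 6 give $\int\|\theta\|_\alpha^jd\hat Q\le C_j(\int\|\theta\|_\alpha^2d\hat Q)^{j/2}$. Together these prove the second bound in (4).

As $U$ is polynomial, it follows that $E_0\hat Q\|R_\theta\|_\lambda^4\le C$. By Cauchy–Schwarz, the event where (c) fails contributes at most $Ce^{-n/2}$ to the first bound. $\square$

**Proof of Corollary 2.** In [ZJM] the unknown function is $\Psi\theta=\chi\sum\theta_{lr}\psi_{lr}$, where $\chi$ is a cut-off and there are $\asymp2^{ld}$ wavelets $\psi_{lr}$ at level $l$. Enumerate them by level, so that $k\asymp2^{ld}$. The wavelet characterisation of Sobolev norms gives
$$\|\Psi\theta\|_{H^\alpha}\lesssim\|\theta\|_\alpha,\qquad\|\Psi\theta\|_{(H^\kappa)^*}\lesssim\|\theta\|_{-\kappa},$$
and their truth lies in $\Psi(h^\alpha)$. So $G\circ\Psi$ satisfies (A) with $r=\alpha$ and polynomial $U$. Their prior is the image of a $\gamma_m$ satisfying (3).

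The map $\Psi$ need not be injective on $E_m$, so we lift their $\hat Q$. Write $E_m=\ker\Psi\oplus E'$, orthogonally for $|\cdot|_m$, and factor $\gamma_m=\gamma^0\otimes\gamma'$ accordingly. Let $\bar Q$ be the product of $\gamma^0$ and the pull-back of $\hat Q$ to $E'$. It is Gaussian, has image $\hat Q$, and has the same objective value as $\hat Q$.

Divergence decreases under $\Psi$, so optimality of $\hat Q$ gives $\mathcal F(\bar Q)\le\mathcal F(Q)$ for every Gaussian product $Q$. Thus (4) applies to $\bar Q$, with the family consisting of $\bar Q$ and these products. Finally $F\le C(1+\|\theta\|_\alpha)^q\|R_\theta\|_\lambda$, and Hölder's inequality completes the proof. $\square$

## 6. Proof of Theorem 3

**Existence of $g$.** A closed $h^r$ ball is compact for $\|\cdot\|_{-\kappa}$. On it, $d_H$ is continuous by (A) and (7), and vanishes only on the diagonal. Hence $\omega(M,x)\to0$ as $x\to0$ for each $M$.

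For $j\ge1$ choose $N_j$ such that $\omega(j+1,N^{-c_0})\le e^{-j}$ for $N\ge N_j$. Choose $g$ growing fast enough that (g1) holds and $g(j)\ge N_j$. If $j\le M_N<j+1$, then $N\ge N_j$, so $\delta_N\le e^{1-M_N}$. This proves (g2).

Under the hypotheses of part 2, $T(M_N)U(M_N)=N^{o(1)}$. By (6) and (7),
$$\delta_N\le T(M_N)\big(3U(M_N)N^{-c_0}\big)^\eta\le N^{-c_0\eta/2}. \tag{13}$$
Since (g1) gives $M_N=N^{o(1)}$, (g2) holds here too.

Now fix $\alpha>r$. We verify the hypotheses of Proposition 7. The definitions of $\alpha_m$ and $n$ give
$$m^{2(\alpha_m-\alpha)/d}=(n/m)^{2s+1}. \tag{14}$$

**The comparison model.** Let $m_*$ be the power of two in $[n,2n)$. It lies in $\mathcal M$ for large $N$, because $\alpha>r$. By (14), $\alpha_{m_*}\le\alpha$ and (3) holds with $c=2^{2s+1}$. By (10),
$$\int\mathrm{pen}_{m_*}dQ^*\le2n\big(g(C)+Ne^{-n}\big)\le Cn.$$
For the uncapped $g(M)=e^{M^2}$, use the second bound in (10) instead. The cap is needed nowhere else.

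**Conditions (S1)–(S3).** Let $S_A=\bigcup_m\{\theta\in E_m:\mathrm{pen}_m(\theta)\le2An\}$. Since $\mathrm{pen}_m\ge m$, the mass of $\nu$ is at most 1, and
$$\nu(S_A^c)\le e^{-An}\sum_{m\in\mathcal M}e^{-m/2}\le e^{-An}.$$
For large $N$ we have $2An<N$, so the cap is inactive on $S_A$. Thus $\theta\in S_A\cap E_m$ implies
$$m\le2An,\qquad\|\theta\|_r\le\|\theta\|_{\alpha_m}\le a_m:=g^{-1}(2An/m)\le M_N. \tag{15}$$
It also implies
$$\|\theta\|_\alpha\le(2A)^{s+1/2}a_m. \tag{16}$$
Indeed, if $m\le n$ then $\alpha_m\ge\alpha$. If $m>n$, (14) gives $k^{2(\alpha-\alpha_m)/d}\le(2A)^{2s+1}$ for $k\le m$.

By (g1), $|\theta|_m^2\le ma_m^2\le Cmg(a_m)=2CAn$, which gives (S2). By Lemma 5 and (g1), the logarithm of the number of cells needed for $S_A\cap E_m$ is at most
$$m\log\big(C_A(1+a_m)L(a_m)\big)+sn\le C_A'\,mg(a_m)+sn\le C_A''n.$$
There are at most $2An$ values of $m$, so (S3) holds.

**Condition (S4) for $t<\alpha$.** Let $\theta\in\mathcal T\cap E_m$. For large $N$ we have $J\varepsilon\le N^{-c_0}$ and $B\le M_N$. By (15) and (16),
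$$\|\theta-\theta_0\|_{-\kappa}\le\delta_N,\qquad\|\theta-\theta_0\|_\alpha\le CM_N.$$
Hölder's inequality and (g2) give
$$\|\theta-\theta_0\|_t\le\delta_N^{\frac{\alpha-t}{\alpha+\kappa}}(CM_N)^{\frac{t+\kappa}{\alpha+\kappa}}\longrightarrow0.$$
So $\|\theta\|_t\le B+1$ for large $N$. This proves part 1.

**Condition (S4) for $t=\alpha$.** Assume (13). If $m\ge n$, then $a_m\le g^{-1}(2A)$ and (16) suffices.

If $m<n$, then $a_m$ may be unbounded, and we split the frequencies at $N^{c'}$, where $c'=c_0\eta/(2s)$. Stability controls the low frequencies:
$$\sum_{k\le N^{c'}}k^{2\alpha/d}(\theta_k-\theta_{0,k})^2\le N^{2sc'}\delta_N^2\le1.$$
For $k>N^{c'}\ge m^{c'}$, (14) gives $k^{-2(\alpha_m-\alpha)/d}\le(m/n)^{c'(2s+1)}$. Hence
$$\sum_{k>N^{c'}}k^{2\alpha/d}\theta_k^2\le(m/n)^{c'(2s+1)}\,g^{-1}(2An/m)^2 .$$
By (g1), $g^{-1}$ grows more slowly than every positive power. The right side is therefore bounded uniformly in $n/m\ge1$. This proves part 2. $\square$

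## 7. Two PDE problems

Let $\mathcal O\subset\mathbb R^d$ be a bounded smooth domain, $\lambda$ the uniform law on it, and $\varrho\in C^\infty(\overline{\mathcal O})$ strictly positive. Let $G(\theta)=u_\theta$ solve one of the following problems.

- **Schrödinger:** $\Delta u=e^\theta u$ in $\mathcal O$, $u=\varrho$ on $\partial\mathcal O$. We expand $\theta$ in the Dirichlet eigenbasis of $\Delta$ and take $\kappa=2$, $g(M)=\exp(e^{M^2}-1)$.
- **Darcy:** $\nabla\cdot(e^\theta\nabla u)=\varrho$ in $\mathcal O$, $u=0$ on $\partial\mathcal O$. We use the Neumann eigenbasis and take $\kappa=1$, $g(M)=e^{M^2}$.

By Weyl's law and elliptic regularity, $h^t\hookrightarrow H^t(\mathcal O)$ for $t\ge0$, and $h^t$ contains all compactly supported $H^t$ functions. Moreover $h^2=H^2\cap H_0^1$ in the Dirichlet case and $h^1=H^1$ in the Neumann case. Fix $r>2+d/2$, so that $h^r\hookrightarrow C^2(\overline{\mathcal O})$.

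**Theorem 8.** In both problems (A) and (G) hold, and the prior (5) has $\mathbf C(\alpha,\alpha)$ for every $\alpha>r$. On $\mathcal S$ we have
$$\text{Schrödinger:}\quad\|\theta-\theta_0\|_t\lesssim N^{-\frac{\alpha-t}{2\alpha+4+d}}\quad(-2\le t<\alpha),$$
$$\text{Darcy:}\quad\|\theta-\theta_0\|_{L^2}\lesssim\varepsilon^{\alpha/(\alpha+2)}.$$
The Schrödinger rates are minimax over $h^\alpha$ balls.

For Darcy's problem, [ZJM, §4.1] obtains the polynomially slower rate $\varepsilon^{(\alpha-1)/(\alpha+1)}$ times logarithms. It also requires known $\alpha>2d-1$ and excludes the link $e^\theta$.

*Proof.* Let $\|\theta\|_r,\|\theta'\|_r\le M$. Write $f=e^\theta$, $f'=e^{\theta'}$, $u'=u_{\theta'}$ and $v=u_\theta-u'$. Let $\Gamma$ denote any bound of the form $e^{C(1+M)}$. We have $f-f'=a(\theta-\theta')$, where $a=\int_0^1e^{x\theta+(1-x)\theta'}dx$ and $\|a\|_{C^2}+\|1/a\|_{C^2}\le\Gamma$.

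*Schrödinger.* The maximum principle gives $0<u'\le\max\varrho$. The $W^{2,p}$ and Schauder estimates for $\Delta$ give $\|u'\|_{C^2}\le\Gamma$. Comparison with the subsolution
$$(\min\varrho)\exp\big\{\|f'\|_\infty^{1/2}(x_1-\textstyle\sup_{\mathcal O}x_1)\big\}$$
gives $u'\ge e^{-\Gamma}$. Since $(\Delta-f)v=(f-f')u'$, for $\varphi\in h^2$ we have
$$\int v\,(\Delta-f)\varphi=\int(\theta-\theta')\,au'\varphi .$$
The map $\Delta-f:h^2\to L^2$ and its inverse have norm at most $\Gamma$. Multiplication by $au'$ on $h^2$ has norm at most $\Gamma$ and inverse of norm at most $e^\Gamma$. By duality,
$$e^{-\Gamma}\|\theta-\theta'\|_{-2}\le\|v\|_{L^2}\le\Gamma\|\theta-\theta'\|_{-2}.$$
So (A), (G) and (6) hold, and Theorem 3(2) applies with the stated $g$. Interpolation between $h^{-2}$ and $h^\alpha$ gives the rates.

For the lower bound, take $\theta_k=\pm c\,n^{-\alpha/d-1/2}$ for $n<k\le2n$ and $\theta_k=0$ otherwise. For small $c$ this hypercube lies in the given ball. Neighbouring vertices have Kullback–Leibler divergence at most $CNc^2n^{-2s-1}=Cc^2$. Assouad's lemma bounds the minimax squared $h^t$ risk below by a multiple of $n^{-2(\alpha-t)/d}$, the square of the stated rate.

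*Darcy: regularity.* Write the equation as
$$\Delta u=e^{-\theta}\varrho-\nabla\theta\cdot\nabla u. \tag{17}$$
The energy estimate gives $\|u\|_{H^1}\le\Gamma$. Finitely many applications of the $W^{2,p}$, Schauder and $H^k$ estimates for $\Delta$ then give $\|u\|_{C^2}+\|u\|_{H^3}\le\Gamma$.

Likewise, the Dirichlet solution of $\nabla\cdot(f\nabla\varphi)=\psi$ has $\|\varphi\|_{H^2}\le\Gamma\|\psi\|_{L^2}$. Therefore
$$\Big|\int v\psi\Big|=\Big|\int(\theta-\theta')\,a\nabla u'\cdot\nabla\varphi\Big|\le\Gamma\|\theta-\theta'\|_{-1}\|\psi\|_{L^2}.$$
This proves (A) and (G).

*Darcy: stability.* We use an energy identity in the tradition of [BCDPW, NGW]. Put $w=f/f'-1$ and $\mathbf b=f'\nabla u'$. Then $\nabla\cdot\mathbf b=\varrho$ and $\nabla\cdot(w\mathbf b)=-\nabla\cdot(f\nabla v)$. Multiply by $w$ and integrate. With $\mathbf n$ the outer normal,
$$\tfrac12\int_{\mathcal O}\varrho w^2+\tfrac12\int_{\partial\mathcal O}(\mathbf b\cdot\mathbf n)w^2=-\int_{\mathcal O}w\,\nabla\cdot(f\nabla v). \tag{18}$$
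The maximum principle and Hopf's lemma give $\mathbf b\cdot\mathbf n>0$. Hence
$$\|\theta-\theta'\|_{L^2}\le\Gamma\|w\|_{L^2}\le\Gamma\|v\|_{H^2}\le\Gamma\|v\|_{L^2}^{1/3},$$
where the last step interpolates with the $H^3$ bound. So (6) holds and Theorem 3(2) applies.

*Darcy: the exponent.* Now let $\theta,\theta'$ range over a fixed closed $h^\alpha$ ball. Since $H^\alpha$ is an algebra, $\|w\|_{H^\alpha}\le C$. Since $H^{\alpha-1}$ multiplies $H^\sigma$ for $0\le\sigma\le\alpha-1$, iterating (17) gives $\|v\|_{H^{\alpha+1}}\le C$.

The ball is compact in $h^{-1}$. On it the solution map is continuous into $L^2$ and bounded in $C^2$, hence continuous into $C^1$. Therefore $\mathbf b\cdot\mathbf n\ge c>0$ uniformly.

As $v=0$ on $\partial\mathcal O$, the right side of (18) equals
$$-\int_{\mathcal O}v\,\nabla\cdot(f\nabla w)-\int_{\partial\mathcal O}wf\,\partial_{\mathbf n}v.$$
Absorb $w$ from the boundary term into the left side of (18) by Young's inequality. Then use the trace inequality $\|\nabla v\|^2_{L^2(\partial\mathcal O)}\lesssim\|v\|_{H^1}\|v\|_{H^2}$ and interpolation:
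$$\|w\|_{L^2}^2\lesssim\|v\|_{L^2}\|w\|_{H^2}+\|v\|_{H^1}\|v\|_{H^2}\lesssim\|v\|_{L^2}\|w\|_{L^2}^{1-2/\alpha}+\|v\|_{L^2}^{2-3/(\alpha+1)} .$$
For $\alpha\ge2$ we have $1-\frac3{2\alpha+2}\ge\frac\alpha{\alpha+2}$. So whichever term dominates,
$$\|\theta-\theta'\|_{L^2}\lesssim\|w\|_{L^2}\lesssim\|v\|_{L^2}^{\alpha/(\alpha+2)}.\qquad\square$$

## 8. Untruncated Gaussian priors

Consider the setting of [ZJM, §3.2]. Here $\theta'$ is a centred Gaussian process lying almost surely in a separable normed space $\mathcal R\subset L^2$. Its reproducing kernel Hilbert space $\mathcal H$ embeds continuously in $H_c^\alpha$, or in $H^\alpha$ if $\kappa<1/2$. The prior is the law of $n^{-1/2}\theta'$, and $\theta_0\in\mathcal H\cap\mathcal R$.

**Proposition 9.** Let $\alpha>0$ and $\alpha+\kappa>d/2$. Assume (A) and (G) with the norms of $\mathcal R$ and $(H^\kappa)^*$ in place of $\|\cdot\|_r$ and $\|\cdot\|_{-\kappa}$. If $\mathcal Q$ contains the Gaussian measures equivalent to the prior, then for every $K_N\to\infty$,
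$$E_0\hat Q\big(\|R_\theta\|_\lambda>K_N\varepsilon\ \text{ or }\ \|\theta\|_{\mathcal R}>K_N\big)\to0 .$$

*Proof.* We use two results from [N].

- By [N, (6.25)], the unit ball of $\mathcal H$ has $(H^\kappa)^*$-metric entropy $O(\delta^{-1/s})$ at scale $\delta$.
- By [N, Theorem 2.2.2], for each $b$ there is $K$ such that $\mathcal B=\{\|R_\theta\|_\lambda>K\varepsilon\text{ or }\|\theta\|_{\mathcal R}>K\}$ has posterior mass at most $e^{-bn}$ with probability tending to one.

Choose an orthonormal basis $(\varphi_k)$ of $\mathcal H$ that is orthogonal in $(H^\kappa)^*$, with decreasing norms $s_k$ there. The unit ball of $\mathcal H$ contains a $k$-dimensional $(H^\kappa)^*$-ball of radius $s_k$. The entropy bound therefore gives $s_k\lesssim k^{-s}$.

Let $Q^*$ be the law of $\theta_0+\zeta$, where
$$\zeta=n^{-1/2}\sum_k\min\{1,(k/n)^s\}\,z_k\varphi_k$$
and the $z_k$ are independent standard normals. By (9) and $s>1/2$,
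$$\mathrm{KL}(Q^*\|\Pi)\le\tfrac n2\|\theta_0\|_{\mathcal H}^2+sn,\qquad E\|\zeta\|_{(H^\kappa)^*}^2\lesssim n^{-1}\sum_k\max(k,n)^{-2s}\lesssim\varepsilon^2 .$$
A prior draw is distributed as $\zeta$ plus an independent symmetric vector. So Fernique's theorem gives
$$P(\|\zeta\|_{\mathcal R}>x)\le2P(\|\theta'\|_{\mathcal R}>\sqrt n\,x)\le Ce^{-cnx^2}.$$
Splitting at $\|\zeta\|_{\mathcal R}=1$ as in Lemma 4 yields $\int\|R_\theta\|_\lambda^2dQ^*\lesssim\varepsilon^2$.

Thus $E_0\mathcal F(Q^*)\le Cn$. Since $E_0\log Z\le0$, it follows that $E_0\mathrm{KL}(\hat Q\|\Pi(\cdot|\mathcal D))\le Cn$. When $\Pi(\mathcal B|\mathcal D)\le e^{-bn}$, (8) gives
$$bn\,\hat Q(\mathcal B)\le\mathrm{KL}(\hat Q\|\Pi(\cdot|\mathcal D))+\log2.$$
Hence $\limsup E_0\hat Q(\mathcal B)\le C/b$. Let $b\to\infty$. $\square$

## 9. Scope

The results are asymptotic and concern global near-minimisers of the variational objective. They give no running-time guarantee. The adaptive prior depends on $N$, $\kappa$, the lower smoothness bound $r$, and on $G$ through $g$. The non-Hilbertian Besov classes of [ZJW] are not treated.

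The Darcy parameter rate is not claimed to be minimax. According to [LCH], Reiß and Wang have determined the minimax rate, up to logarithms, on local Hölder–Zygmund classes. I have not seen their paper and claim no priority for the deterministic exponent $\alpha/(\alpha+2)$.

## References

- [AD] K. Abraham, N. Deo. Deep Gaussian process priors for Bayesian inference in nonlinear inverse problems. arXiv:2312.14294.
- [AR] P. Alquier, J. Ridgway. Concentration of tempered posteriors and of their variational approximations. *Ann. Statist.* 48 (2020).
- [BCDPW] A. Bonito, A. Cohen, R. DeVore, G. Petrova, G. Welper. Diffusion coefficients estimation for elliptic partial differential equations. *SIAM J. Math. Anal.* 49 (2017).
- [GLV] S. Ghosal, J. Lember, A. van der Vaart. Nonparametric Bayesian model selection and averaging. *Electron. J. Stat.* 2 (2008).
- [GN] M. Giordano, R. Nickl. Consistency of Bayesian inference with Gaussian process priors in an elliptic inverse problem. *Inverse Problems* 36 (2020).
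- [GZ] C. Gao, H. Zhou. Rate exact Bayesian adaptation with modified block priors. *Ann. Statist.* 44 (2016).
- [KSV] G. Koers, B. Szabó, A. van der Vaart. Linear methods for non-linear inverse problems. arXiv:2411.19797.
- [LCH] Y. Liu, X. Chang, Q. Hu. Minimax estimation of linear functionals in the Darcy inverse problem. arXiv:2611.01290.
- [MNP] F. Monard, R. Nickl, G. Paternain. Consistent inversion of noisy non-Abelian X-ray transforms. *Comm. Pure Appl. Math.* 74 (2021).
- [N] R. Nickl. *Bayesian Non-linear Statistical Inverse Problems.* EMS Press, 2023.
- [NGW] R. Nickl, S. van de Geer, S. Wang. Convergence rates for penalized least squares estimators in PDE constrained regression problems. *SIAM/ASA J. Uncertain. Quantif.* 8 (2020).
- [OL] I. Ohn, L. Lin. Adaptive variational Bayes: optimality, computation and applications. *Ann. Statist.* 52 (2024).
- [RS] K. Ray, B. Szabó. Variational Bayes for high-dimensional linear regression with sparse priors. *J. Amer. Statist. Assoc.* 117 (2022).
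- [W] S. Walker. New approaches to Bayesian consistency. *Ann. Statist.* 32 (2004).
- [ZG] F. Zhang, C. Gao. Convergence rates of variational posterior distributions. *Ann. Statist.* 48 (2020).
- [ZJM] S. Zu, J. Jia, D. Meng. Consistency of variational inference for nonlinear inverse problems of partial differential equations. arXiv:2409.18415.
- [ZJW] S. Zu, J. Jia, Z. Wang. Consistency of variational inference for Besov priors in non-linear inverse problems. arXiv:2508.06179.
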